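\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Positivity fronts on infinite cylinders]{Global asymptotics and positivity fronts for the biharmonic heat equation on infinite cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\mfrb}{\mathfrak{b}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We determine the large-time behaviour of the clamped biharmonic heat kernel on a cylinder $\RR\times\Omega$. The asymptotics hold on the whole cylinder, up to the boundary, and without any spectral assumption on $\Omega$. If the principal eigenvalue of the cross-section is simple with a strongly positive eigenfunction, then the region in which the kernel is positive grows linearly in time. If $\Omega$ is a ball of any dimension, we locate the first change of sign up to a bounded error, and we find the critical decay rate of the data for eventual positivity on the whole cylinder.
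\end{abstract}

\maketitle

\section{Introduction}

The biharmonic heat equation does not preserve positivity. On Euclidean space, however, solutions with non-negative, compactly supported data become positive on each compact set after some time. This \emph{local eventual positivity} was found by Gazzola and Grunau~\cite{GG} and studied further in~\cite{FGG}. Daners, Gl\"uck and Mui~\cite{DGM} derived it from convergence theorems for rescaled solutions, both on $\RR^N$ and on infinite cylinders. Their theorem on cylinders requires a simple principal eigenvalue and is confined to bounded pieces of the cylinder. It gives no information on when, or how far out, a solution is positive. In this paper we remove both restrictions and answer these questions.

We first state the results for general cross-sections (Theorems~\ref{thm:gauss} and~\ref{thm:cone}) and then the sharp result for balls (Theorem~\ref{thm:ball}). A discussion of related work follows.

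\subsection{Main results}
Let $\Omega\subseteq\RR^N$, $N\geq1$, be a bounded domain with $C^\infty$ boundary, and let $d(y)$ be the distance from $y$ to $\partial\Omega$. We consider
\begin{equation}\label{eq:BHE}
\begin{aligned}
\partial_tu+\Delta^2u&=0&&\text{in }(0,\infty)\times\RR\times\Omega,\\
u=\partial_\nu u&=0&&\text{on }(0,\infty)\times\RR\times\partial\Omega,\\
u(0,\cdot,\cdot)&=u_0&&\text{in }\RR\times\Omega .
\end{aligned}
\end{equation}
By the solution we always mean
\[
u(t,x,y)=\int_\RR\int_\Omega K_t(x-x',y,y')\,u_0(x',y')\,dy'\,dx',
\]
where $K_t$ is the kernel of the semigroup on $L^2(\RR\times\Omega)$. We regard $K_t(x)$ as a function on $\Omega\times\Omega$ and measure such functions in the norm
\[
\|F\|_*:=\sup_{y,y'\in\Omega}\frac{|F(y,y')|}{d(y)^2d(y')^2}.
\]
The symbol $O_*(a)$ stands for a function whose norm is $O(a)$.

Let $\alpha_1$ be the lowest eigenvalue of the clamped bi-Laplacian on $\Omega$, and let $M$ be its multiplicity. Choose a real orthonormal basis $e_1,\dots,e_M$ of the eigenspace such that the gradients are orthogonal as well. Put
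\[
D_j:=2\|\nabla e_j\|^2,\qquad G_t(x):=(4\pi t)^{-1/2}e^{-x^2/4t}.
\]

\begin{theorem}\label{thm:gauss}
As $t\to\infty$ we have, uniformly in $x\in\RR$,
\begin{equation}\label{eq:gauss}
e^{\alpha_1t}K_t(x)=\sum_{j=1}^MG_{D_jt}(x)\,e_j\otimes e_j+O_*(t^{-3/2}).
\end{equation}
If $d^2u_0\in L^1(\RR\times\Omega)$ and $m_j:=\int_\RR\int_\Omega u_0e_j$, then
\begin{equation}\label{eq:gauss-u}
\lim_{t\to\infty}\ \sup_{(x,y)\in\RR\times\Omega}\frac{\sqrt t}{d(y)^2}
\Bigl|e^{\alpha_1t}u(t,x,y)-\sum_{j=1}^Mm_jG_{D_jt}(x)e_j(y)\Bigr|=0 .
\end{equation}
\end{theorem}

For $M=1$ and $u_0\in L^1\cap L^2(\RR,L^2(\Omega))$, \cite[Theorem~1.3]{DGM} asserts that $c_tu\to m_1e_1$ uniformly on bounded sets, for suitable $c_t>0$. This is contained in~\eqref{eq:gauss-u}, with $c_t=\sqrt{4\pi D_1t}\,e^{\alpha_1t}$.

Far beyond $|x|\sim\sqrt t$ the error in~\eqref{eq:gauss} exceeds the main term. The behaviour there is governed by the function
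\begin{equation}\label{eq:Lambda}
\Lambda(k):=-\min\bigl\{\|\Delta\phi+k^2\phi\|^2:\phi\in H_0^2(\Omega),\ \|\phi\|=1\bigr\}\qquad(k\in\RR).
\end{equation}
Note that $\Lambda\leq0$ and $\Lambda(0)=-\alpha_1$. We write $\phi_k$ for a real minimiser.

\begin{theorem}\label{thm:cone}
Let $M=1$. There is $k_1>0$ such that $\Lambda$ is analytic with $\Lambda''>0$ on $[0,k_1]$, and
\begin{equation}\label{eq:cone}
K_t(x)=\frac{e^{t\Lambda(k)-k|x|}}{\sqrt{2\pi t\Lambda''(k)}}\bigl(\phi_k\otimes\phi_k+O_*(t^{-1})\bigr)
\qquad\text{for }|x|=\Lambda'(k)t
\end{equation}
as $t\to\infty$, uniformly in $k\in[0,k_1]$.
\end{theorem}

Since $\Lambda'(0)=0$, this describes the kernel in the whole cone $|x|\leq\Lambda'(k_1)t$. We shall use it to estimate the \emph{radius of positivity}
\[
R(t):=\inf\{|x|:K_t(x,y,y')\leq0\text{ for some }y,y'\in\Omega\}.
\]
Our principal result determines $R(t)$ for circular cylinders, including the planar strip ($N=1$). Let $\lambda_1<\lambda_2$ be the first two eigenvalues of the Dirichlet Laplacian on $\Omega$, and let $a_1=2.338\ldots$ be the first zero of $\sigma\mapsto\Ai(-\sigma)$, where $\Ai$ is the Airy function.

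\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball in $\RR^N$. On $[0,\sqrt{\lambda_2/3}]$ the function $\Lambda$ is analytic and $\Lambda''$ has exactly one zero $k_*$. It satisfies $\lambda_1<3k_*^2<\lambda_2$, and the numbers
\[
v_*:=\Lambda'(k_*),\qquad\gamma:=-\tfrac12\Lambda'''(k_*)
\]
are positive. Moreover, the following assertions hold.
\begin{enumerate}[\upshape (i)]
\item With a suitable choice of sign, $\phi_k\geq cd^2$ for $0\leq k\leq k_*$. Theorem~\ref{thm:cone} holds for every $k_1<k_*$.
\item For $|x|=v_*t+\sigma(\gamma t)^{1/3}$ we have, locally uniformly in $\sigma\in\RR$,
\[
K_t(x)=(\gamma t)^{-1/3}e^{t\Lambda(k_*)-k_*|x|}\bigl(\Ai(-\sigma)\,\phi_{k_*}\otimes\phi_{k_*}+O_*(t^{-1/3})\bigr).
\]
\item Let $x_*(t):=v_*t+a_1(\gamma t)^{1/3}$. There is $C>0$ such that, for large $t$, the function $K_t(x)$ is strictly positive if $|x|\leq x_*(t)-C$, and strictly negative if $x_*(t)+C\leq|x|\leq x_*(t)+(\gamma t)^{1/3}$. In particular,
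\[
R(t)=v_*t+a_1(\gamma t)^{1/3}+O(1).
\]
\end{enumerate}
\end{theorem}

On $\RR^N$ the kernel is self-similar, so its radius of positivity is a constant multiple of $t^{1/4}$. The clamped boundary thus makes positivity spread much faster.

\begin{notation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and for the operator norm, and we identify integral operators with their kernels. We put $(f\otimes g)(y,y'):=f(y)g(y')$. The letters $c,C$ denote positive constants which may change from line to line. By $f\gneqq0$ we mean that $f\geq0$ and $f$ does not vanish almost everywhere.
\end{notation}

\subsection{Background and related work}
The closest earlier work is~\cite{DGM}. From there we take the reduction to a family of operators on $\Omega$, and the use of analytic perturbation theory and elliptic bootstrapping for this family. The weight $d^2$ comes from the theory of eventually positive semigroups on bounded domains~\cite{DGK}. On $\RR^N$, global positivity for data with slow power decay is studied in~\cite{GMO,Miy}. Theorem~\ref{thm:global} below shows that on a circular cylinder the critical decay is exponential.

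In contrast to~\cite{DGM}, we work with complex frequencies. This is the exponential twisting familiar from heat kernel bounds~\cite{Dav} and from large deviations. Airy functions arise whenever two saddle points merge~\cite{CFU}. For fourth-order equations with constant coefficients on the line, the passage from real to complex saddle points is known as a mechanism for oscillating fronts~\cite{DvS}. For the clamped cylinder the variables do not separate, and the main difficulty is to show that the real saddle point is the relevant one all the way up to $k_*$. This requires control of the complex spectrum of a non-self-adjoint family (Proposition~\ref{prop:dominant}). For real $k$, problem~\eqref{eq:Lambda} describes a plate under compression; see~\cite{ABF}, and see~\cite{DNT} for nodal properties on balls.

\section{Eventual positivity of solutions}\label{sec:pos}

We first draw consequences from the main theorems. We need three facts from Section~\ref{sec:kernel}; see Lemmas~\ref{lem:smooth} and~\ref{lem:local} and the discussion between them. First, for each $k\geq0$ and all $t\geq2$,
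\begin{equation}\label{eq:rough}
\|K_t(x)\|_*\leq C_ke^{C_kt-k|x|},\qquad
\int_\RR e^{kx}K_t(x)\,dx=e^{t\Lambda(k)}\bigl(P_k+O_*(e^{-c_kt})\bigr),
\end{equation}
where $P_k$ is the orthogonal projection onto the span of the minimisers in~\eqref{eq:Lambda}, and $\|P_k\|_*<\infty$. Second, $P_k$ is $\|\cdot\|_*$-continuous in $k$ wherever it has rank one. Third,
\begin{equation}\label{eq:sharp}
\|K_t(x)\|_*\leq C_ke^{t\Lambda(k)-k|x|}\qquad(t\geq2)
\end{equation}
if $3k^2\leq\lambda_1$. For a ball, Proposition~\ref{prop:dominant} extends~\eqref{eq:sharp} to all $k\in[0,k_*]$.

\subsection{Local eventual positivity}

\begin{theorem}\label{thm:local}
\begin{enumerate}[\upshape (i)]
\item Suppose that $M=1$ and $e_1\geq cd^2$. Then there are $v_\pm>0$ such that $v_-t\leq R(t)\leq v_+t$ for large $t$. If $u_0\gneqq0$ vanishes for $|x|>L$ and $d^2u_0\in L^1$, then $u>0$ for $|x|<R(t)-L$, while for all large $t$ the solution takes negative values in $\{|x|\leq v_+t\}$.
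\item If $M>1$, or if $e_1$ changes sign, then $R(t)=O(\sqrt t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Decrease $k_1$ so that $P_k\geq c\,d^2\otimes d^2$ on $[0,k_1]$. Then~\eqref{eq:cone} gives $R(t)\geq\Lambda'(k_1)t$ for large $t$. The positivity of $u$ follows from the definition of $R(t)$.

As $\Lambda(k_1)>-\alpha_1$, we can fix $n>1$ with $\Lambda(k_1)>-(1-1/n)\alpha_1$. Let $f_t(x):=\int_\Omega u(t,x,y)e_1(y)\,dy$. We apply the first part of~\eqref{eq:rough} with $k=nk_1+1$. It yields $V>0$, depending only on $\Omega$, such that $\int_{|x|>Vt}e^{nk_1|x|}|f_t|\,dx=O(e^{-\alpha_1t})$. By the second part, $F_t(k):=\int_{-Vt}^{Vt}e^{kx}f_t\,dx$ satisfies
\[
F_t(0)\leq Ce^{-\alpha_1t},\qquad F_t(k_1)\geq ce^{t\Lambda(k_1)},\qquad F_t(nk_1)\leq C
\]
for large $t$. If $f_t\geq0$ on $[-Vt,Vt]$, then H\"older's inequality gives $F_t(k_1)\leq F_t(0)^{1-1/n}F_t(nk_1)^{1/n}$. This is false for large $t$. Hence $u$ is negative somewhere in $\{|x|\leq Vt\}$, and $R(t)\leq Vt+L$.

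(ii) Suppose that $R(t)/\sqrt t\to\infty$ along a sequence $t\to\infty$. Taking $x=\sigma\sqrt t$ in~\eqref{eq:gauss}, we find that
\[
S_\sigma:=\sum_jD_j^{-1/2}e^{-\sigma^2/4D_j}e_j\otimes e_j\geq0\qquad\text{for all }\sigma\in\RR.
\]
The kernel $S_0$ is real analytic and non-zero, hence positive almost everywhere. By Jentzsch's theorem its largest eigenvalue is simple and has an eigenfunction $e>0$. Letting $\sigma\to\infty$, we see that the projection $\Pi$ onto the span of those $e_j$ with maximal $D_j$ has a non-negative kernel. Thus $\Pi e\neq0$, so the largest $D_j$ is also the smallest. Therefore $M=1$ and $e_1$ is a multiple of $e$.
\end{proof}

\begin{remark}
In case (i), the solution is positive on $[-r,r]\times\Omega$ for all $t\geq C(1+r+L)$, with $C$ independent of $u_0$. For a ball, Theorem~\ref{thm:ball}(iii) shows that the exact \emph{time to positivity} of this set is
\[
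T(r)=v_*^{-1}r-a_1\gamma^{1/3}v_*^{-4/3}r^{1/3}+O(1)\qquad(r\to\infty),
\]
where the error depends only on $\Omega$ and $L$.
\end{remark}

\subsection{Global eventual positivity}

\begin{theorem}\label{thm:global}
Suppose that $M=1$ and $e_1\geq cd^2$.
\begin{enumerate}[\upshape (i)]
\item There is $k_2>0$ with the following property. Let $w>0$ be such that $\log w$ is Lipschitz on $\RR$ with constant $k<k_2$. If $u_0\geq0$ and
\[
w(x)\leq\int_\Omega u_0(x,y)d(y)^2\,dy\leq Cw(x)\qquad(x\in\RR),
\]
then $u(t,\cdot,\cdot)>0$ on all of $\RR\times\Omega$ for large $t$. For a ball one can take $k_2=k_*$.
\item If $\Omega$ is a ball, $u_0\gneqq0$ and $e^{k|x|}d^2u_0\in L^1$ for some $k>k_*$, then $u(t,\cdot,\cdot)$ changes sign for all large $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a ball let $k_2=k_*$. In general let $k_2=\min\{k_1,\sqrt{\lambda_1/3}\}$, with $k_1$ as in the previous proof. Fix $k<k'<k''<k_2$ and put $v':=\Lambda'(k')$, $v'':=\Lambda'(k'')$. Define $I$ on $[0,v'']$ by $I(\Lambda'(q))=q\Lambda'(q)-\Lambda(q)$, so that $I'(\Lambda'(q))=q$.

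We split the convolution defining $u$ according to the argument $r=x-x'$ of the kernel. For large $t$ the kernel is positive for $|r|\leq v''t$. By~\eqref{eq:sharp}, the contribution of $r>v''t$ is in modulus at most
\[
Cd(y)^2\int_{v''t}^\infty e^{t\Lambda(k'')-k''r}w(x-r)\,dr\leq Cd(y)^2e^{-tI(v'')}w(x-v''t).
\]
By~\eqref{eq:cone}, the contribution of $v't-1\leq r\leq v't$ is at least
\[
cd(y)^2t^{-1/2}e^{-tI(v')-k(v''-v')t}w(x-v''t).
\]
Since $I(v'')-I(v')\geq k'(v''-v')$, the second quantity exceeds the first for large $t$, uniformly in $(x,y)$. Negative $r$ are treated in the same way.

(ii) The solution takes positive values by Theorem~\ref{thm:gauss}. Let $x=x_*(t)+\frac12(\gamma t)^{1/3}$ and divide $u(t,x,y)$ by $d(y)^2e^{t\Lambda(k_*)-k_*x}$. By Theorem~\ref{thm:ball}(ii), the region $|x'|\leq t^{1/4}$ contributes at most $-ct^{-1/3}$. By~\eqref{eq:sharp} at $k_*$, the rest contributes $O(e^{-(k-k_*)t^{1/4}})$.
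\end{proof}

\section{The heat kernel on infinite cylinders}\label{sec:kernel}

\subsection{A holomorphic family of elliptic operators}
For $z=k+i\xi\in\CC$ let $A(z):=(\Delta+z^2)^2$ with domain $H^4(\Omega)\cap H_0^2(\Omega)$. Its form is
\[
\|\Delta u\|^2-2z^2\|\nabla u\|^2+z^4\|u\|^2\qquad(u\in H_0^2(\Omega)).
\]
We shall often use the inequality
\begin{equation}\label{eq:CS}
\|\nabla u\|^2\leq\|\Delta u\|\,\|u\|\qquad(u\in H_0^2(\Omega)).
\end{equation}
It shows that $A(z)$ is a holomorphic family of m-sectorial operators with compact resolvent, so $e^{-tA(z)}$ is holomorphic in $z$; see~\cite[Chapters~VII and~IX]{Kat}. For $\|u\|=1$,
\begin{equation}\label{eq:range}
\begin{aligned}
\re\langle A(z)u,u\rangle&=\|\Delta u+k^2u\|^2+\bigl(2\|\nabla u\|^2-6k^2\bigr)\xi^2+\xi^4\\
&\geq-\Lambda(k)+(2\lambda_1-6k^2)\xi^2+\xi^4 .
\end{aligned}
\end{equation}
The next lemma turns operator bounds into kernel bounds.

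\begin{lemma}\label{lem:smooth}
Let $|k|\leq b$ and let $T$ be a bounded operator on $L^2(\Omega)$. Then $e^{-A(z)}Te^{-A(z)}$ has a continuous kernel, and
\[
\|e^{-A(z)}Te^{-A(z)}\|_*\leq C_be^{-\xi^4/2}\|T\|.
\]
If $T$ is holomorphic in $z$, then so is each value of the kernel.
\end{lemma}

\begin{proof}
For a suitable $C$, the numerical range of $\tilde A:=A(z)-\xi^4/2+C$ lies in the sector $|\arg\zeta|\leq\pi/4$. For large $|\xi|$ this holds because $-z^2$ and $z^4-\xi^4/2$ lie in the sector, and for bounded $\xi$ it follows from~\eqref{eq:CS}. Hence $\|\tilde A^je^{-\tilde A}\|\leq C_j$, and so
\[
\|A(z)^je^{-A(z)}\|\leq C_j(1+|\xi|)^{4j}e^{-\xi^4/2}\qquad(j\geq0).
\]
Elliptic regularity~\cite[Corollary~2.21]{GGS} gives $\|u\|_{H^{j+4}}\leq C\|\Delta^2u\|_{H^j}$ for $u\in H_0^2(\Omega)$. By interpolation,
\[
\|u\|_{H^{j+4}}\leq C\|A(z)u\|_{H^j}+C(1+|z|)^{j+4}\|u\|.
\]
We iterate this and apply Sobolev's embedding. It follows that $e^{-A(z)}$ maps $L^2(\Omega)$ into $C^2(\overline\Omega)\cap H_0^2(\Omega)$ with norm at most $Ce^{-\xi^4/4}$. By Taylor's formula at the nearest boundary point, $(e^{-A(z)}f)(y)=\int_\Omega\chi_yf$, where $\|\chi_y\|\leq Ce^{-\xi^4/4}d(y)^2$ and $\chi_y\in L^2(\Omega)$ is continuous in $y$. As $A(z)$ equals its transpose, the kernel in question is $\int_\Omega\chi_y\,T\chi_{y'}$. This gives the bound. Each value of the kernel is a locally bounded limit of averages over products of small balls, so holomorphy follows from Vitali's theorem.
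\end{proof}

Taking $T=e^{-(t-2)A(z)}$ and using~\eqref{eq:range}, we obtain for $t\geq2$ and $|k|\leq b$
\begin{equation}\label{eq:sg}
\|e^{-tA(z)}\|_*\leq C_be^{-\xi^4/2}\exp\bigl((t-2)\bigl[\Lambda(k)-(2\lambda_1-6k^2)\xi^2-\xi^4\bigr]\bigr).
\end{equation}
The Fourier transform in $x$ turns the operator in~\eqref{eq:BHE} into $A(i\xi)$. Fourier inversion and Cauchy's theorem therefore give
\begin{equation}\label{eq:K}
K_t(x)=\frac1{2\pi i}\int_{k-i\infty}^{k+i\infty}e^{-zx}e^{-tA(z)}\,dz\qquad\text{for every }k\in\RR.
\end{equation}
The kernel is real and even in $x$. The first part of~\eqref{eq:rough}, and~\eqref{eq:sharp} for $3k^2\leq\lambda_1$, follow from~\eqref{eq:sg} and~\eqref{eq:K}. Inverting~\eqref{eq:K} gives $\int_\RR e^{kx}K_t(x)\,dx=e^{-tA(k)}$. So the second part of~\eqref{eq:rough} follows from the spectral theorem and Lemma~\ref{lem:smooth}.

\begin{definition}
A number $k\geq0$ is \emph{dominant} if $-\Lambda(k)$ is a simple eigenvalue of $A(k)$ and, for every real $\xi\neq0$, all eigenvalues of $A(k+i\xi)$ have real part strictly greater than $-\Lambda(k)$.
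\end{definition}

If $-\Lambda(k_0)$ is simple, then it continues to a holomorphic eigenvalue $-\Lambda(z)$ of $A(z)$ near $k_0$, with holomorphic eigenprojection $P_z$. Since $P_z=e^{-2\Lambda(z)}e^{-A(z)}P_ze^{-A(z)}$, Lemma~\ref{lem:smooth} and Cauchy's estimates show that $P_z$ is holomorphic with respect to $\|\cdot\|_*$.

\begin{lemma}\label{lem:local}
Let $k_0$ be dominant. For each small $\delta>0$ there is $c>0$ such that
\begin{equation}\label{eq:local}
K_t(x)=\frac1{2\pi i}\int_{k_0-i\delta}^{k_0+i\delta}e^{t\Lambda(z)-zx}P_z\,dz+O_*\bigl(e^{t(\Lambda(k_0)-c)-k_0x}\bigr)
\end{equation}
uniformly in $x\in\RR$ and $t\geq2$. Moreover, $\re\Lambda(k_0+i\xi)<\Lambda(k_0)$ for $0<|\xi|\leq\delta$, and~\eqref{eq:sharp} holds for $k=k_0$.
\end{lemma}

\begin{proof}
Let $z=k_0+i\xi$. We claim that the operator norms of $e^{-tA(z)}(1-P_z)$ for $|\xi|\leq\delta$, and of $e^{-tA(z)}$ for $|\xi|\geq\delta$, are at most $Ce^{t(\Lambda(k_0)-c)}$.

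The inequality $\|e^{-A(z)}(1-P_z)\|<e^{\Lambda(k_0)}$ holds at $\xi=0$ by self-adjointness, and hence for $|\xi|\leq\delta$. For large $|\xi|$ the claim follows from~\eqref{eq:range}. For each remaining $\xi$, the compact operator $e^{-A(z)}$ has spectral radius less than $e^{\Lambda(k_0)}$. Thus $\|e^{-nA(z)}\|<e^{n\Lambda(k_0)}$ for some $n$. This persists for nearby $\xi$, and the claim follows by compactness.

Now Lemma~\ref{lem:smooth} and~\eqref{eq:K} give~\eqref{eq:local}. The inequality for $\re\Lambda$ holds by dominance, and together with~\eqref{eq:local} it implies~\eqref{eq:sharp}.
\end{proof}

\subsection{Asymptotic behaviour of the kernel}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The self-adjoint holomorphic family $\Delta^2-2\zeta\Delta+\zeta^2$ equals $A(z)$ at $\zeta=-z^2$. By Rellich's theorem~\cite[Section~VII.3.1]{Kat}, for small $\zeta$ its eigenvalues near $\alpha_1$ are semisimple and are given by holomorphic functions $\mu_n(\zeta)$ with holomorphic eigenprojections $\Pi_n(\zeta)$. Here $\sum_n\Pi_n(0)=P_0$. Differentiating the eigenvalue equation at $0$ and applying $P_0$ gives $P_0(-2\Delta)\Pi_n(0)=\mu_n'(0)\Pi_n(0)$. Hence each $\mu_n'(0)$ is one of the $D_j$, and
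\[
\sum_ne^{-t\mu_n'(0)\xi^2}\Pi_n(0)=\sum_je^{-tD_j\xi^2}e_j\otimes e_j .
\]
As for $P_z$, Lemma~\ref{lem:smooth} gives $\Pi_n(\xi^2)=\Pi_n(0)+O_*(\xi^2)$. The rest of the spectrum stays above $\alpha_1+c$. So, for $|\xi|\leq\delta$ with $\delta$ small,
\[
e^{\alpha_1t}e^{-tA(i\xi)}=\sum_je^{-tD_j\xi^2}e_j\otimes e_j+O_*\bigl((\xi^2+t\xi^4)e^{-ct\xi^2}+e^{-ct}\bigr).
\]
The integral of the error is $O(t^{-3/2})$. The integrals over $|\xi|\geq\delta$ of the left-hand side and of the sum are exponentially small, by~\eqref{eq:sg}. Thus~\eqref{eq:K} with $k=0$ yields~\eqref{eq:gauss}. Finally,
\[
\sqrt t\,|G_{D_jt}(x-x')-G_{D_jt}(x)|\leq C\min\{1,|x'|/\sqrt t\},
\]
so~\eqref{eq:gauss-u} follows by dominated convergence.
\end{proof}

From now on we write $\psi_k(\zeta):=\Lambda(k+\zeta)-\Lambda(k)-\Lambda'(k)\zeta$.

\begin{proposition}\label{prop:saddle}
If $k_0$ is dominant and $\Lambda''(k_0)>0$, then~\eqref{eq:cone} holds uniformly for $k\geq0$ near $k_0$.
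\end{proposition}

\begin{proof}
Fix $\delta$ so small that $|\psi_k(i\xi)+\Lambda''(k)\xi^2/2|\leq\Lambda''(k)\xi^2/4$ for $|\xi|\leq\delta$ and $k$ near $k_0$. Let $x=\Lambda'(k)t$ and move the segment in~\eqref{eq:local} to $\re z=k$. Since $\re\Lambda(k_0\pm i\delta)<\Lambda(k_0)$, the two connecting segments and the remainder contribute $O_*(e^{t\Lambda(k)-kx-ct})$ if $k$ is close enough to $k_0$. Hence
\[
e^{kx-t\Lambda(k)}K_t(x)=\frac1{2\pi}\int_{-\delta}^\delta e^{t\psi_k(i\xi)}P_{k+i\xi}\,d\xi+O_*(e^{-ct}).
\]
By Taylor's formula, the integrand is the sum of $e^{-t\Lambda''(k)\xi^2/2}P_k$, an odd function of $\xi$, and a term $O_*((\xi^2+t\xi^4+t^2\xi^6)e^{-ct\xi^2})$. Integration gives~\eqref{eq:cone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
By~\eqref{eq:range}, $k_0=0$ is dominant. Moreover $\Lambda(k)=-\mu_1(-k^2)$ near $0$, so $\Lambda''(0)=2D_1>0$. Apply Proposition~\ref{prop:saddle}.
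\end{proof}

\section{The positivity front on circular cylinders}\label{sec:ball}

This section contains the proof of Theorem~\ref{thm:ball}. Most of the work goes into showing that every $k\in[0,k_*]$ is dominant, which does not follow from~\eqref{eq:range}.

\subsection{Analysis of the radial problem}
Let $h:=N/2$ and let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_h$. Put
\[
\eps:=\frac1{h+1},\qquad
\bar\kappa:=\frac{\eps(1-\eps)}{1+3\eps}=\frac{h}{(h+1)(h+4)}\leq\min\Bigl\{\eps,\frac19\Bigr\},
\]
and let $r_0:=0$ and $r_l:=j_l^2/j_1^2$ for $l\geq1$.

By scaling we may assume that $\Omega$ is centred at $0$ and has radius $j_1$. Then $\lambda_2=1$. The radial functions (the even ones if $N=1$) reduce $A(z)$. On their orthogonal complement we have $\|\nabla u\|\geq\|u\|$, because the first Dirichlet eigenfunction is radial.

The radial Neumann eigenfunctions of $-\Delta$ are the constant and the functions $\rho^{1-h}J_{h-1}(\sqrt{r_l}\rho)$, where $\rho=|y|$. Their eigenvalues are the $r_l$. Since $\int_0^{j_1}J_{h-1}(\sqrt{r_l}\rho)^2\rho\,d\rho=\frac12j_1^2J_{h-1}(j_l)^2$, they can be normalised in $L^2(\Omega)$ so that their boundary values are proportional to $\omega_0:=\sqrt h$ and $\omega_l:=1$ for $l\geq1$. Expansion in this basis identifies the radial part of $H_0^2(\Omega)$ with the sequences satisfying
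\begin{equation}\label{eq:constraint}
\sum_{l\geq0}r_l^2|u_l|^2<\infty,\qquad\sum_{l\geq0}\omega_lu_l=0.
\end{equation}
Here $\|\nabla u\|^2=\sum r_l|u_l|^2$ and $\|\Delta u\|^2=\sum r_l^2|u_l|^2$.

The next lemma rests on sum rules of Rayleigh, Calogero~\cite{Cal}, and Ahmed and Calogero~\cite{AC}. We include their short derivation.

\begin{lemma}\label{lem:sums}
We have $r_2\geq1+3\eps$ and
\[
S_1:=\sum_{l\geq2}\frac1{r_l-1}=\frac1{2\eps},\qquad
S_0:=\sum_{l\geq2}\frac1{r_l(r_l-1)}\leq\frac1{4\eps(1+3\eps)}.
\]
\end{lemma}

\begin{proof}
The logarithmic derivative of $r^{-h/2}J_h(j_1\sqrt r)$ is $L(r)=\sum_{l\geq1}(r-r_l)^{-1}$. Bessel's equation becomes
\[
r(L'+L^2)+L/\eps+j_1^2/4=0 .
\]
At $r=0$ this gives $1+S_1-S_0=\sum_{l\geq1}1/r_l=\eps j_1^2/4$. With $S_2:=\sum_{l\geq2}(r_l-1)^{-2}$ we have $L(1+\theta)=\theta^{-1}-S_1-S_2\theta+O(\theta^2)$. The coefficients of $\theta^{-1}$ and $\theta^0$ give $S_1=1/(2\eps)$ and $j_1^2/4=3S_2+2S_1+S_1^2$. Together these identities yield $S_0+3\eps S_2=1/(4\eps)$. As $0<S_0<S_2$, we obtain the bound for $S_0$, and also $(r_2-1)^{-2}\leq S_2\leq1/(12\eps^2)$.
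\end{proof}

For a radial $u$ put $\Sigma:=\sum_{l\geq2}(r_l-1)|u_l|^2$. Using the Cauchy--Schwarz inequality for the second relation, we have
\begin{equation}\label{eq:Sigma}
\|\nabla u\|^2-\|u\|^2=\Sigma-|u_0|^2,\qquad\Bigl(\sum_{l\geq2}|u_l|\Bigr)^2\leq\frac{\Sigma}{2\eps}.
\end{equation}
For $s\geq0$ consider the form
\[
\mfrb_s(u):=\|\Delta u\|^2+(s-1)\|\nabla u\|^2=\sum_{l\geq0}r_l(r_l-1+s)|u_l|^2
\]
on the radial part of $H_0^2(\Omega)$. Let $\nu=\nu(s)$ be its lowest eigenvalue, $\phi$ a real normalised eigenfunction, and $\nu+\Gamma$ the second eigenvalue. In the rest of this subsection all functions are radial.

\begin{lemma}\label{lem:ground}
For $s\geq0$ we have $\lambda_1s\leq\nu\leq(1-\eps)s$ and $\Gamma\geq\eps(3+2s)$. For $s>0$ the following assertions hold.
\begin{enumerate}[\upshape (i)]
\item $\nu(s)=(1-\eps)s-\eps^2(1-\eps)S_0s^2+o(s^2)$ as $s\to0$.
\item $\|\nabla u\|\geq\|u\|$ for all $u\in H_0^2(\Omega)$ with $u\perp\phi$.
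\item With a suitable choice of sign, $\phi\geq cd^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound for $\nu$ holds because $\mfrb_0\geq0$. The trial sequence $(-h^{-1/2},1,0,0,\dots)$ gives the upper bound.

To estimate $\Gamma$, let $\|u\|=1$ and $u_0=\sqrt h\,u_1$. Then $u_1=-\eps\sum_{l\geq2}u_l$ by~\eqref{eq:constraint}. So $|u_1|^2\leq\eps\Sigma/2$ and $|u_0|^2\leq(1-\eps)\Sigma/2$ by~\eqref{eq:Sigma}. Hence $1\leq\Sigma/2+\Sigma/(3\eps)$, that is, $\Sigma\geq6\eps/(2+3\eps)$. It follows that $\mfrb_0(u)\geq r_2\Sigma\geq3\eps$ and $\|\nabla u\|^2\geq1+(1+\eps)\Sigma/2\geq1+\eps$. The max-min principle gives $\nu+\Gamma\geq3\eps+(1+\eps)s$, as required.

(i) Put $x_l:=r_l(r_l-1+s)-\nu$. Then $x_0=-\nu<0<x_1=s-\nu<x_2<\dots$. The Euler--Lagrange equation under the constraint~\eqref{eq:constraint} shows that the coefficients of $\phi$ are proportional to $\omega_l/x_l$. The constraint then reads $\sum_l\omega_l^2/x_l=0$, or equivalently
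\[
\nu=s-\frac{s}{h+1-\nu\sum_{l\geq2}1/x_l}.
\]
As $s\to0$ the last sum tends to $S_0$, and (i) follows.

(ii) Combining~\eqref{eq:constraint} with $\sum_l\omega_lu_l/x_l=0$ we eliminate $u_1$ and get
\[
\sqrt h\,\frac s\nu\,u_0=-\sum_{l\geq2}\Bigl(1-\frac{x_1}{x_l}\Bigr)u_l .
\]
Thus $|u_0|^2\leq(1-\eps)^2\Sigma/(2\eps h)\leq\Sigma$, and~\eqref{eq:Sigma} gives (ii).

(iii) Choose $a,b>0$ with $a-b=1-s$ and $ab=\nu$. Then $(\Delta+a)(\Delta-b)\phi=0$, and $a<1$ because $\nu<s$. Hence
\[
\phi'(\rho)/\rho=C_1\rho^{-h}I_h(\sqrt b\rho)-C_2\rho^{-h}J_h(\sqrt a\rho).
\]
On $(0,j_1]$ the function $\rho^{-h}I_h(\sqrt b\rho)$ is positive with positive derivative. By its product expansion, $\rho^{-h}J_h(\sqrt a\rho)$ is positive there with negative derivative. As $\phi'(j_1)=0$, we may assume $C_1,C_2>0$. Then $\phi'<0$ on $(0,j_1)$ and $\phi''(j_1)>0$, which proves (iii).
\end{proof}

In particular $\nu$ is simple, hence analytic on $[0,\infty)$, and $\nu'=p:=\|\nabla\phi\|^2$. Fix $s>0$ and introduce the forms
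\[
H(u):=\mfrb_s(u)-\nu\|u\|^2,\qquad Q(u):=\|\nabla u\|^2-p\|u\|^2 .
\]
Let $H_\perp\geq\Gamma$ be the operator associated with $H$ on $\phi^\perp$. Let $B$ be the bounded self-adjoint operator on $\phi^\perp$ with $\langle Bf,f\rangle=Q(H_\perp^{-1/2}f)$, and set
\[
g:=H_\perp^{-1/2}(-\Delta-p)\phi,\qquad\kappa:=4\|g\|^2,\qquad\beta:=\langle Bg,g\rangle/\|g\|^2 .
\]
Here $g\neq0$, since no coefficient of $\phi$ vanishes.

We recall the Feshbach--Schur formula. Let $w\in\CC$, and let $E$ be an eigenvalue of $H+wQ$ with eigenfunction $\theta\phi+H_\perp^{-1/2}f$. With $T:=1+wB-EH_\perp^{-1}$, the eigenvalue equation splits into $Tf=-\theta wg$ and $E\theta=w\langle f,g\rangle$. If $T$ is invertible, then $\theta\neq0$ and
\begin{equation}\label{eq:schur}
E=-w^2\langle T^{-1}g,g\rangle .
\end{equation}
Applying this to $E=\nu(s+w)-\nu(s)-pw$ with small $w$ gives
\begin{equation}\label{eq:derivs}
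\nu''=-\tfrac12\kappa,\qquad\nu'''=\tfrac32\beta\kappa .
\end{equation}

\begin{lemma}\label{lem:kappa}
\begin{enumerate}[\upshape (i)]
\item For $s>0$ we have $B\geq0$, $\kappa\leq\bar\kappa$ and $\eps\leq1-p\leq\eps(1+s/2)$. Moreover, $\kappa$ is non-increasing in $s$.
\item For $\frac13\leq s\leq1$ we have $\Gamma\geq\frac{11}3\bar\kappa$, $B\leq1$ and $\kappa\leq\bar\kappa\,(1-s\beta+s^2/14)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\nu$ is concave, $p\leq\nu'(0)=1-\eps$. Hence $B\geq0$ by Lemma~\ref{lem:ground}(ii), and $\kappa$ is non-increasing by~\eqref{eq:derivs}. Lemmas~\ref{lem:ground}(i) and~\ref{lem:sums} give $\kappa\leq-2\nu''(0)=4\eps^2(1-\eps)S_0\leq\bar\kappa$. Integrating $\nu''\geq-\eps/2$ yields the remaining bound for $p$.

(ii) The first inequality follows from $\Gamma\geq\eps(3+2s)$. Let $u\perp\phi$ with $\|u\|=1$, and put $q:=\|\nabla u\|^2$. By~\eqref{eq:CS},
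\[
H(u)\geq q^2+(s-1)q-(1-\eps)s\geq(1+s)(q-1)+\eps s .
\]
We combine this with (i) and with the inequality $1+s/2+s^2/2\leq s(3+2s)$, valid for $s\geq\frac13$. This gives
\[
(1+s)Q(u)\leq H(u)+\eps(1+s/2+s^2/2)\leq H(u)+s\Gamma\leq(1+s)H(u).
\]
Thus $B\leq1$.

Finally, let $e:=\nu-sp=\frac12\int_0^s\sigma\kappa(\sigma)\,d\sigma$, so that $0<e\leq\bar\kappa s^2/4$. We evaluate the non-negative form $\mfrb_0=H-sQ+e\|\cdot\|^2$ at $\phi+\theta H_\perp^{-1/2}g$ and obtain
\[
e-2\theta s\|g\|^2+\theta^2\|g\|^2(1-s\beta+e/\Gamma)\geq0\qquad\text{for all }\theta\in\RR .
\]
Hence $s^2\|g\|^2\leq e(1-s\beta+e/\Gamma)$. It remains to note that $e/\Gamma\leq3s^2/44\leq s^2/14$.
\end{proof}

\subsection{The spectrum at complex frequencies}\label{sec:complex}
Let $0\leq k\leq1/\sqrt3$ and $s:=1-2k^2\in[\frac13,1]$. The form of $A(k)-k^4$ is $\|\Delta u\|^2+(s-1)\|\nabla u\|^2$. By~\eqref{eq:CS}, it is at least $s>\nu(s)$ on unit vectors orthogonal to the radial functions. So $-\Lambda(k)=\nu(s)+k^4$ is a simple eigenvalue of $A(k)$, and $\phi_k=\pm\phi$. From~\eqref{eq:derivs} we compute
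\begin{equation}\label{eq:Lderivs}
\begin{gathered}
\Lambda'=4k(p-k^2),\qquad\Lambda''=4p-12k^2+8k^2\kappa,\\
\Lambda'''=-24k\,(1-\kappa-4k^2\beta\kappa).
\end{gathered}
\end{equation}
Since $\kappa\leq\frac19$ and $\beta\leq1$, we have $\Lambda'''<0$ for $k>0$. Since $p\geq\lambda_1$, we have $\Lambda''>0$ for $3k^2\leq\lambda_1$. At $k^2=\frac13$ we have $\Lambda''\leq-4\eps+\frac83\eps<0$. This proves the statements about $k_*$, $v_*$ and $\gamma$ at the beginning of Theorem~\ref{thm:ball}.

\begin{proposition}\label{prop:dominant}
Every $k\in[0,k_*]$ is dominant.
\end{proposition}

\begin{proof}
Let $z=k+i\xi$ with $\xi\neq0$. Suppose that $A(z)$ has an eigenvalue $\mu$ with $\re\mu\leq-\Lambda(k)$. As $3k^2<1$, the first line of~\eqref{eq:range} excludes this on the complement of the radial functions. So there is a normalised radial eigenfunction $u$. Put
\[
X:=\xi^2,\qquad\tau:=4k^2=2(1-s)\leq\tfrac43,\qquad w:=2k^2-2z^2=2X-4ik\xi .
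\]
Then $|w|^2=4X(X+\tau)$ and $\re w^2=4X(X-\tau)$. The number $E:=\mu-\nu-pw-z^4$ is an eigenvalue of $H+wQ$, and
\[
\re\mu+\Lambda(k)=\re E+(2p-6k^2)X+X^2 .
\]
Since $\Lambda''(k)\geq0$, we have $2p-6k^2\geq-\kappa\tau$. Therefore
\begin{equation}\label{eq:contra}
H(u)+2XQ(u)=\re E\leq\kappa\tau X-X^2 .
\end{equation}
We show in three steps that this is impossible.

\smallskip\noindent\emph{Step 1: a priori bounds.}
As $\kappa$ is non-increasing,
\begin{equation}\label{eq:concave}
H(u)+\theta Q(u)\geq\nu(s+\theta)-\nu(s)-p\theta\geq-\kappa\theta^2/4\qquad(\theta\geq0).
\end{equation}
The choice $\theta=2X$ gives $\re E\geq-\kappa X^2$. With~\eqref{eq:contra} and $\kappa\leq\frac19$ this implies
\[
X\leq\tau/8\leq\tfrac16,\qquad|w|^2\leq6X\leq1,\qquad|\re E|\leq\kappa\tau X\leq\tfrac29\kappa .
\]
From $H\geq0$ and~\eqref{eq:contra} we get $Q(u)\leq\frac23\kappa$. The choice $\theta=2X+1\leq\frac43$ in~\eqref{eq:concave} gives $Q(u)\geq-\frac49\kappa-\frac29\kappa$. Hence $|E|\leq|\re E|+|w|\,|Q(u)|\leq\kappa\leq\frac3{11}\Gamma$.

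\smallskip\noindent\emph{Step 2: a lower bound for $\re E$.}
Since $B\geq0$ and $\re w\geq0$, we have $\|(1+wB)^{-1}\|\leq1$. By Step~1, $T$ is invertible with $\|T^{-1}\|\leq\frac{11}8$. Moreover $|w|^2\|g\|^2\leq\frac32\kappa X$. So~\eqref{eq:schur} gives $|E|\leq\frac{33}{16}\kappa X$, and the resolvent identity yields
\begin{equation}\label{eq:error}
\bigl|E+w^2\langle(1+wB)^{-1}g,g\rangle\bigr|\leq\frac{33}{16}\kappa X\,\frac{|E|}\Gamma\leq\Bigl(\frac{33}{16}\Bigr)^2\frac3{11}\kappa X^2\leq\frac65\kappa X^2 .
\end{equation}
For $0\leq b\leq1$ put $m:=1+6\tau b+4\tau^2b^2$. A direct computation gives
\begin{align*}
\re\frac{-w^2}{1+wb}&=4X\,\frac{\tau-X-2bX(X+\tau)}{1+4bX+4b^2X(X+\tau)}\\
&=4\tau X-4X^2\,\frac{m+(2b+4\tau b^2)X}{1+4bX+4b^2X(X+\tau)}\geq4\tau X-4mX^2 .
\end{align*}
Let $\tau':=6\tau+4\tau^2$, so that $m\leq1+\tau'b$. We integrate against the spectral measure of $B$ at $g$. This measure is supported in $[0,1]$, with mass $\kappa/4$ and first moment $\beta\kappa/4$. Together with~\eqref{eq:error} we obtain
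\[
\re E\geq\kappa\tau X-\kappa\bigl(\tfrac{11}5+\tau'\beta\bigr)X^2 .
\]
Comparing with~\eqref{eq:contra} and using Lemma~\ref{lem:kappa}(ii), we arrive at
\begin{equation}\label{eq:Phi}
1/\bar\kappa\leq\Phi(\tau,\beta):=\bigl(\tfrac{11}5+\tau'\beta\bigr)\bigl(1-s\beta+s^2/14\bigr),\qquad s=1-\tau/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: inequality~\eqref{eq:Phi} fails in every dimension.}
The condition $\Lambda''(k)\geq0$ means that $\tau(3-2\kappa)\leq4p$. Hence
\[
\tau\leq\frac{4(1-\eps)}{3-2\bar\kappa}=4\Bigl(3+\frac{h+12}{h(h+4)}\Bigr)^{-1},
\]
and the right-hand side increases with $h$. Thus $\tau\leq\tau_0$, with $\tau_0$ as in the following table. The last column uses $1/\bar\kappa=h+5+4/h$.
\[
\begin{array}{c|c|c|c}
N&\tau_0&\Phi(\tau_0,1)&1/\bar\kappa\\\hline
1\leq N\leq9&7/6&<8.73&\geq9\\
10\leq N\leq16&5/4&<10.13&\geq10.8\\
N\geq17&4/3&<11.68&\geq13.5
\end{array}
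\]
If $\beta\leq\frac17$, then $\Phi(\tau,\beta)<5$. If $\beta\geq\frac17$, then both factors of $\Phi$ are positive and non-decreasing in $\tau$, so $\Phi(\tau,\beta)\leq\Phi(\tau_0,\beta)$. At $\tau=\tau_0$ we have $\tau'\geq12$ and $s\leq\frac5{12}$. The concave quadratic $\Phi(\tau_0,\cdot)$ therefore has derivative at least $\tau'(1-2s)-\frac{11}5s>0$ at $\beta=1$. It follows that $\Phi(\tau_0,\beta)\leq\Phi(\tau_0,1)<1/\bar\kappa$. In both cases we contradict~\eqref{eq:Phi}.
\end{proof}

\subsection{Asymptotic behaviour at the front}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
The properties of $k_*$ were established in Section~\ref{sec:complex}. The bound $\phi_k\geq cd^2$ is Lemma~\ref{lem:ground}(iii), and it is uniform in $k$ because $P_k$ is $\|\cdot\|_*$-continuous. The rest of (i) follows from Propositions~\ref{prop:saddle} and~\ref{prop:dominant} by compactness.

\smallskip\noindent\emph{Step 1: the contour.}
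Let $W$ be the upward oriented path formed by the rays $\arg\zeta=\pm2\pi/3$, and let $W_\delta$ be its part with $|\operatorname{Im}\zeta|\leq\delta$. On $W$ we have $\re\zeta^2=-|\zeta|^2/2$ and $\zeta^3=|\zeta|^3$. Recall that
\begin{equation}\label{eq:Ai}
\Ai(-\sigma)=\frac1{2\pi i}\int_We^{-\sigma q-q^3/3}\,dq .
\end{equation}
With $\gamma_k:=-\Lambda'''(k)/2$ we have
\[
\psi_k(\zeta)=\tfrac12\Lambda''(k)\zeta^2-\tfrac13\gamma_k\zeta^3+O(|\zeta|^4).
\]
Fix $\delta$ so small that on $W_\delta$ the remainder is at most $\gamma_k|\zeta|^3/6$ in modulus, for all $k$ near $k_*$.

Join $\pm i\delta$ to the end points of $W_\delta$ by horizontal segments. On these segments $\re\psi_{k_*}'(\zeta)=-\gamma\re\zeta^2+O(\delta^3)>0$ if $\delta$ is small. They lie to the left of $\pm i\delta$, so on them $\re\psi_{k_*}\leq\re\psi_{k_*}(\pm i\delta)<0$ by dominance. We can therefore deform the path in~\eqref{eq:local}, with $k_0=k_*$, into $k+W_\delta$ at the cost of exponentially small terms. For $k$ close to $k_*$ and $x/t$ close to $v_*$ this gives
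\begin{equation}\label{eq:wedge}
e^{kx-t\Lambda(k)}K_t(x)=\frac1{2\pi i}\int_{W_\delta}e^{t\psi_k(\zeta)-(x-\Lambda'(k)t)\zeta}P_{k+\zeta}\,d\zeta+O_*(e^{-ct}).
\end{equation}

\smallskip\noindent\emph{Step 2: proof of \textup{(ii)}.}
Take $k=k_*$ and $x=v_*t+\sigma(\gamma t)^{1/3}$, and substitute $\zeta=(\gamma t)^{-1/3}q$. The integrand in~\eqref{eq:wedge} becomes
\[
e^{-\sigma q-q^3/3}P_{k_*}+O_*\bigl(t^{-1/3}(|q|+|q|^4)e^{|\sigma q|-|q|^3/6}\bigr).
\]
Now (ii) follows from~\eqref{eq:Ai}.

\smallskip\noindent\emph{Step 3: positivity for $|x|\leq v_*t$.}
In view of (i), it suffices to consider $x=\Lambda'(k)t$ with $k\leq k_*$ close to $k_*$. Define $\ell>0$ by $t(\frac12\Lambda''(k)\ell^2+\gamma_k\ell^3)=1$, and put $\vartheta:=\frac12t\Lambda''(k)\ell^2\in[0,1]$. Then $ct^{-1/2}\leq\ell\leq Ct^{-1/3}$. After the substitution $\zeta=\ell q$, the integrand in~\eqref{eq:wedge} becomes
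\[
e^{\vartheta q^2-(1-\vartheta)q^3/3}P_k+O_*\bigl(\ell(|q|+|q|^4)e^{-\vartheta|q|^2/2-(1-\vartheta)|q|^3/6}\bigr).
\]
Hence, uniformly in $k$,
\[
e^{kx-t\Lambda(k)}K_t(x)=\ell\bigl(Z(\vartheta)P_k+O_*(\ell)\bigr),\qquad
Z(\vartheta):=\frac1{2\pi i}\int_We^{\vartheta q^2-(1-\vartheta)q^3/3}\,dq .
\]
The function $Z$ is continuous on $[0,1]$, and $Z(1)=1/(2\sqrt\pi)$. For $\vartheta<1$ we shift $q$ by $\vartheta/(1-\vartheta)$ and rescale. This shows that $Z(\vartheta)$ is a positive multiple of $\Ai(\vartheta^2(1-\vartheta)^{-4/3})$, which is positive. So $\min Z>0$. As $P_k\geq c\,d^2\otimes d^2$, we conclude that $K_t(x)>0$ for all $|x|\leq v_*t$ once $t$ is large.

\smallskip\noindent\emph{Step 4: proof of \textup{(iii)}.}
The function $\Ai(-\sigma)$ is positive on $[0,a_1)$ and negative on $(a_1,a_1+1]$, and its zero at $a_1$ is simple. By (ii), for large $t$ the kernel is positive when $0\leq\sigma\leq a_1-Ct^{-1/3}$ and negative when $a_1+Ct^{-1/3}\leq\sigma\leq a_1+1$. Together with Step~3 this proves (iii).
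\end{proof}

\begin{remark}
The speed $v_*$ is the maximum of $\Lambda'$ on $[0,\sqrt{\lambda_2/3}]$. For a ball of any radius, \eqref{eq:Lderivs} and the bounds $\lambda_1\leq p\leq(1-\eps)\lambda_2$ therefore give
\[
8\Bigl(\frac{\lambda_1}3\Bigr)^{3/2}\leq v_*\leq8\Bigl(\frac{N\lambda_2}{3(N+2)}\Bigr)^{3/2}.
\]
For other cross-sections, Theorem~\ref{thm:local}(i) gives the order of growth of $R(t)$, but we have not shown that $R(t)/t$ converges. Theorem~\ref{thm:local} also leaves open the borderline case in which $M=1$ and $e_1\geq0$, but $\inf e_1/d^2=0$.
\end{remark}

\end{document}
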